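# Homology propagation in hypercubes by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Virk proved that homology which first appears in the Vietoris–Rips complex of the $p$-cube reappears in that of the $n$-cube with multiplicity at least $\sum_{i=p}^n 2^{i-p}\binom{i-1}{p-1}$. We give a one-page proof. Two opposite codimension-one faces of a cube contribute independent homology. Dividing out their contribution lowers $p$ by one, and the bound follows from a Pascal-type recurrence. The same argument proves the relative form of the theorem, refines the inequality to an identity, and applies to Čech complexes.

## 1. Introduction

Let $Q_n=\{0,1\}^n$ carry the Hamming distance, so that $Q_0$ is a point. A *$k$-face* of $Q_n$ is a subset obtained by fixing $n-k$ coordinates. The Vietoris–Rips complex $\mathrm{VR}(Q_n;r)$ has as simplices the nonempty subsets of diameter at most $r$.

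Fix a scale $r\ge0$, a degree $q\ge1$ and a field $\Bbbk$, and write
$$H(Q_n)=H_q(\mathrm{VR}(Q_n;r);\Bbbk),\qquad \beta_n=\dim H(Q_n).$$
Let $H_{<m}(Q_n)$ be the subspace spanned by the classes that come from faces of dimension less than $m$. Then
$$R_m=\dim\big(H(Q_m)/H_{<m}(Q_m)\big)$$
counts the classes that are new in $Q_m$. Finally, put $N(n,0)=1$ and
$$N(n,p)=\sum_{i=p}^n2^{i-p}\binom{i-1}{p-1}\qquad(p\ge1),$$
where the sum is $0$ if $n<p$.

The main theorem of Adams and Virk, which they call *homology propagation*, is the following.

**Theorem 1** ([AV, Theorems 6.4 and 6.5]).

(a) *If $\beta_j=0$ for all $j<p$, then $\beta_n\ge N(n,p)\,\beta_p$ for all $n\ge p$.*

(b) *For all $n\ge m\ge1$,*
$$\dim\big(H(Q_n)/H_{<m}(Q_n)\big)\ge N(n,m)\,R_m.$$

The statements about ranks of integral homology are the case $\Bbbk=\mathbb Q$, since tensoring with $\mathbb Q$ is exact.

### Previous work

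The proof in [AV] constructs retractions of $Q_n$ onto $p$-faces, called concentrations, and determines their effect on every $p$-face. It then sorts the $p$-faces into three classes, selects $N(n,p)$ of them recursively, and eliminates the coefficients of a linear relation in two rounds. The argument is repeated for part (b).

Bendersky, Elia and Grbić [BEG, §5] approach propagation through Koszul complexes of Stanley–Reisner rings and ghost vertices. They sketch a proof of Theorem 5 below, and state that Theorem 1(a) follows the same pattern with additional bookkeeping.

The exact Betti numbers are known for $r\le3$ [AA, F]. In characteristic zero, so is the action of the symmetry group of the cube at these scales [GMW].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It selects no family of faces, constructs no concentrations, and obtains both parts from one induction. Its only topological input is that homology is a functor and that a point has no homology in positive degree. It also explains the multiplicity: $N(n,p)$ is the coefficient of $z^n$ in $\frac1{1-z}\big(\frac z{1-2z}\big)^p$, so
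$$N(n+1,p)=2N(n,p)+N(n,p-1)\qquad(n\ge0,\ p\ge1).\tag{1}$$
In the proof, the term $2N(n,p)$ comes from two opposite faces, and $N(n,p-1)$ comes from the quotient by them.

The later sections are supplements and are not needed for Theorem 1. Section 3 shows that $\beta_n$ *equals* a nonnegative integer combination of the sequences $N(n,m)$. Section 4 gives a shortened proof of the cross-polytopal bound of [AV]. It also shows that further classes exist for all $n\ge r+2$, where [AV] obtains them for $n\ge2r+1$.

### Sources of the ideas

Contracting a cube one coordinate at a time is standard, and [AV, Proposition 3.3] uses it to compare different scales. Induction through a "derivative" of a functor is familiar from polynomial functors and FI-modules; see, for example, [CEFN]. The maps $(x,t)\mapsto tx$ are the connections of Brown and Higgins, and Section 3 is a numerical counterpart of their cubical Dold–Kan theorem [BH]. No result from these sources is assumed.

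## 2. Proof of Theorem 1

Call a map $f\colon Q_n\to Q_{n'}$ *cubical* if it sends every face into a face of at most the same dimension. This holds whenever each input variable occurs in at most one output coordinate, as in all the explicit maps below. Composites of cubical maps are cubical, and if $f$ is cubical then so is $f\times\mathrm{id}_{Q_1}$.

A *cube functor* is a functor $F$ from the cubes $Q_0,Q_1,\dots$ and cubical maps to finite-dimensional $\Bbbk$-vector spaces. We write $fu$ for $F(f)(u)$. A cubical map sends adjacent vertices to equal or adjacent vertices. It therefore does not increase distances, and induces a simplicial map of Vietoris–Rips complexes. Thus $H$ is a cube functor.

Let $\iota_0,\iota_1\colon Q_n\to Q_{n+1}$ be the inclusions of two opposite faces, $\iota_t(x)=(x,t)$.

**Lemma 2 (doubling).** *If $F$ is a cube functor with $F(Q_0)=0$, then the map*
$$F(Q_n)\oplus F(Q_n)\to F(Q_{n+1}),\qquad (u,v)\mapsto\iota_0u+\iota_1v,$$
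*is injective.*

*Proof.* Suppose $\iota_0u+\iota_1v=0$. Applying the projection $(x,t)\mapsto x$ gives $v=-u$, so $\iota_0u=\iota_1u$. Define $e_j\colon Q_n\to Q_n$ for $0\le j\le n$ and $h_j\colon Q_{n+1}\to Q_n$ for $1\le j\le n$ by
$$e_j(x)=(x_1,\dots,x_j,0,\dots,0),\qquad h_j(x,t)=(x_1,\dots,x_{j-1},\,tx_j,\,0,\dots,0).$$
Since $h_j\iota_0=e_{j-1}$ and $h_j\iota_1=e_j$, applying $h_j$ to $\iota_0u=\iota_1u$ gives $e_{j-1}u=e_ju$. Hence
$$u=e_nu=e_{n-1}u=\dots=e_0u.\tag{2}$$
The constant map $e_0$ factors through $Q_0$, so $u=0$ and $v=0$. ∎

Now divide out the two faces, and define
$$F'(Q_n)=F(Q_{n+1})\big/\big(\iota_0F(Q_n)+\iota_1F(Q_n)\big).$$
This is again a cube functor. A cubical map $f$ acts through $f\times\mathrm{id}$, which is well defined on the quotient because $(f\times\mathrm{id})\iota_t=\iota_tf$.

**Proposition 3.** *Let $p\ge0$, and let $F$ be a cube functor with $F(Q_j)=0$ for all $j<p$. Then for all $n\ge0$,*
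$$\dim F(Q_n)\ge N(n,p)\dim F(Q_p).$$

*Proof.* For $p=0$ this holds because $Q_0$ is a retract of $Q_n$. For $p\ge1$ we use induction on $n$, for all $F$ and $p$ at once. The case $n=0$ holds because $N(0,p)=0$.

By the definition of $F'$, we have $F'(Q_j)=0$ for $j<p-1$ and $F'(Q_{p-1})=F(Q_p)$. Lemma 2, the bound at $n$ for $F$ and $F'$, and (1) give
$$\begin{aligned}
\dim F(Q_{n+1})&=2\dim F(Q_n)+\dim F'(Q_n)\\
&\ge\big(2N(n,p)+N(n,p-1)\big)\dim F(Q_p)\\
&=N(n+1,p)\dim F(Q_p).\qquad∎
\end{aligned}$$

*Proof of Theorem 1.* For (a), take $F=H$. For (b), take $F=H/H_{<m}$ and $p=m$. This quotient is a cube functor because cubical maps send faces of dimension less than $m$ into such faces. It vanishes on $Q_j$ for $j<m$ because $Q_j$ is a face of itself. ∎

## 3. From an inequality to an identity

Since $N(m,m)=1$ and $N(n,m)=0$ for $n<m$, there are unique integers $c_0,c_1,\dots$ such that
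$$\beta_n=\sum_{m=0}^nc_m\,N(n,m)\qquad\text{for all }n\ge0.\tag{3}$$
Each $c_m$ is determined by $\beta_0,\dots,\beta_m$. Put $R_{-1}=0$.

**Theorem 4.** *For every $m\ge0$,*
$$R_m\le c_m\le R_m+R_{m-1}.$$
*In particular all $c_m$ are nonnegative, so every truncation of (3) is a lower bound for $\beta_n$.*

*Proof.* The numbers $\beta_n$, $R_m$ and $c_m$ make sense for any cube functor $F$, and we prove the theorem in that generality. Primes denote the corresponding numbers for $F'$.

The codimension-one faces of $Q_m\times Q_1$ are $Q_m\times\{0\}$, $Q_m\times\{1\}$, and the products $D\times Q_1$ with $D$ a codimension-one face of $Q_m$. Therefore $R'_m=R_{m+1}$ for $m\ge0$.

Let $K_n=\{u\in F(Q_n):\iota_0u=\iota_1u\}$. The proof of Lemma 2 used $F(Q_0)=0$ only in its last sentence. In general, it shows that the map in that lemma has kernel $\{(u,-u):u\in K_n\}$, and (2) shows that $e_0$ acts as the identity on $K_n$.

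A cubical map $f\colon Q_n\to Q_{n'}$ sends $K_n$ into $K_{n'}$, because $\iota_tf=(f\times\mathrm{id})\iota_t$. So the map $Q_n\to Q_0$ and the inclusion of the origin induce mutually inverse isomorphisms between $K_n$ and $K_0$. Put $\kappa=\dim K_0$. Then $0\le\kappa\le R_0$, and
$$\beta'_n=\beta_{n+1}-2\beta_n+\kappa\qquad(n\ge0).$$
Substituting (3), using (1) and comparing coefficients gives
$$c'_0=c_1-c_0+\kappa,\qquad c'_m=c_{m+1}\quad(m\ge1).$$

We have $c_0=R_0$, and likewise $c'_0=R'_0=R_1$. Hence $c_1=R_1+R_0-\kappa$. This proves the theorem for $m\le1$. For $m\ge2$, the assertion for $(F,m)$ is the assertion for $(F',m-1)$, and induction finishes the proof. ∎

**Example.** Take $r=4$, $q=15$ and $\Bbbk=\mathbb F_2$. Then $\beta_n=0$ for $n\le4$ and $\beta_5=1$, and Feng's computation reported in [AV] gives $\beta_6=14$. Thus $c_5=1$ and $c_6=14-11=3$, so
$$\beta_n\ge N(n,5)+3N(n,6).$$
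This gives $110$ for $n=7$ and $642$ for $n=8$. These are the bounds in [AV, Table 2], obtained here from the Betti numbers alone, with no information about generators.

**Čech complexes.** Adams and Virk ask which propagation results hold for Čech complexes of hypercube graphs [AV, Question 8.8]. These complexes, studied in [ASS], are the nerves of the balls of a fixed radius centred at the vertices of the metric graph. A cubical map extends linearly over the edges to a $1$-Lipschitz map of metric graphs, and so induces a simplicial map of nerves. The homology of these complexes is therefore a cube functor, and Theorems 1 and 4 hold for them with the same proofs.

## 4. Cross-polytopal classes and further classes

For completeness we also prove the other general bound of [AV]. The method of detecting cycles by maximal simplices is theirs. We shorten it by using one formula for the simplex in place of separate constructions for even and odd $r$. This simplex is the product of a tetrahedron and a cube, and belongs to a family considered in [BFW].

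**Theorem 5** ([AV, Theorem 4.1]). *For $r\ge2$ and $n\ge r+1$, the $(r+1)$-faces of $Q_n$ carry linearly independent classes in degree $2^r-1$. Hence*
$$\dim H_{2^r-1}(\mathrm{VR}(Q_n;r);\Bbbk)\ge2^{n-r-1}\binom n{r+1}.$$

*Proof.* Let $C$ be an $(r+1)$-face. The only non-edges of $\mathrm{VR}(C;r)$ are the $2^r$ antipodal pairs of $C$. So this complex is the boundary of a cross-polytope, a sphere of dimension $2^r-1$. Its fundamental cycle $z_C$ is a signed sum of all the sets that contain exactly one vertex from each pair.

Choose three free coordinates of $C$, and let $\sigma_C$ consist of the vertices of $C$ at which these three coordinates have even sum. Antipodal vertices have opposite parity, so $\sigma_C$ occurs in $z_C$. No free coordinate is constant on $\sigma_C$, so $\sigma_C$ occurs in no other $z_{C'}$.

The simplex $\sigma_C$ is maximal in $\mathrm{VR}(Q_n;r)$. Indeed, let $y\in Q_n\setminus\sigma_C$, and let $w$ be the vertex of $C$ that differs from $y$ in every free coordinate. If $y\in C$, then $w\in\sigma_C$ and $d(y,w)=r+1$. If $y\notin C$, then $d(y,w)\ge r+2$, and $w$ is within distance $1$ of $\sigma_C$. In both cases some vertex of $\sigma_C$ is farther than $r$ from $y$.

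A maximal simplex has coefficient zero in every boundary. So if $\sum_C\lambda_Cz_C$ is a boundary, the coefficient of $\sigma_C$ shows that $\lambda_C=0$ for each $C$. ∎

**Corollary 6.** *For each $r\ge2$ there is a degree $q\ge1$ such that, for all $n\ge r+2$, the space $H_q(\mathrm{VR}(Q_n;r);\Bbbk)$ contains $N(n,r+2)$ classes that are independent modulo the classes coming from $(r+1)$-faces.*

*Proof.* No simplex of $\mathrm{VR}(Q_{r+2};r)$ contains an antipodal pair, so the antipodal map pairs off the simplices. The Euler characteristic is therefore even. The complex is connected, so its total homology in positive degrees has odd dimension.

By Theorem 5, the part that comes from proper faces has the even dimension $2(r+2)$. Thus $R_{r+2}\ge1$ in some degree $q\ge1$. Now apply Theorem 1(b) with $m=r+2$. ∎

Combining the last two results, for $r\ge2$ and $n\ge r+1$ we obtain
$$\sum_{q\ge1}\dim H_q(\mathrm{VR}(Q_n;r);\Bbbk)\ \ge\ 2^{n-r-1}\binom n{r+1}+N(n,r+2)\ =\ N(n+1,r+2).$$
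By [AA] and [F], equality holds for $r=2$ and $r=3$. The separate geometric argument of [AV, §7] also bounds the degree of the extra classes it produces. The parity argument does not give that information.
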